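\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.25in, right=1.25in, bottom=1.5in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\Schub{{\mathfrak S}}
\newcommand\defn[1]{{\bf #1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Rectification in polynomial time]{Rectification of pipe dreams in polynomial time, Brownian monodromy, and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{Nenashev,GGK} it is shown, by counting, that there are ``rectification'' maps whose fiber sizes are the Schubert structure constants. We construct one for pipe dreams, valid for arbitrary permutations, that runs in polynomial time on every input. It depends on a seed of polynomial length, chosen at random once for each symmetric group. The map is a monodromy along a Brownian path, and the main point is that a root of a polynomial system can be followed along such a path in time polynomial in the \emph{logarithm} of its condition number. We stop on the way to deduce a randomized algorithm that approximately solves any $m$ homogeneous equations on $\PP^m$, in time polynomial in the size of the system and the number of digits.
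\end{abstract}

\maketitle

\section{The rectification map}

\subsection{Pipe dreams and Macdonald's genus}

Let $PD(\pi)$ be the set of reduced \defn{pipe dreams} of a permutation $\pi$ \cite{BB}, each regarded as its set of $\ell(\pi)$ crosses. They index the monomials of the Schubert polynomial $\Schub_\pi$. Setting every variable to $1$ in $\Schub_\pi\Schub_\rho=\sum_\sigma c_{\pi\rho}^\sigma\Schub_\sigma$ gives
\begin{equation}\label{eq:count}
\#PD(\pi)\ \#PD(\rho)=\sum_\sigma c_{\pi\rho}^\sigma\,\#PD(\sigma).
\end{equation}
Hence there is a map
$$PD(\pi)\times PD(\rho)\to\coprod_\sigma PD(\sigma)$$
in which each pipe dream of $\sigma$ has exactly $c_{\pi\rho}^\sigma$ preimages. Call any such map a \defn{rectification}, after the jeu de taquin.

This existence argument is Nenashev's \cite[Proposition 3]{Nenashev}, who gave it for shuffles of reduced words. Gaetz, Goldin and Knutson \cite[Theorems 6 and 8]{GGK} obtained his version from the value $(a,b)=(0,1)$ of their affine-linear genus, and gave a $q$-analogue. By Macdonald's reduced word formula, (\ref{eq:count}) comes from the value $(1,0)$. None of these arguments produces a map. Nor can one hope to produce an efficient one by counting and ranking, since computing $c_{\pi\rho}^\sigma$ is $\#\mathrm P$-hard \cite{HY}.

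\begin{thm}\label{thm:main}
There is a deterministic polynomial-time algorithm, using a \defn{seed} of $n^{O(1)}$ bits, with the following properties. They hold for all but a fraction $2^{-n}$ of the seeds, simultaneously for all $\pi,\rho\in S_n$ and all their pipe dreams.
\begin{enumerate}
\item It computes a rectification. In particular $c_{\pi\rho}^\sigma$ is the size of the set $C_{\pi\rho}^\sigma$ of pairs that rectify to the left-justified pipe dream of $\sigma$.
\item It lifts the rectification to a bijection
$$PD(\pi)\times PD(\rho)\ \longrightarrow\ \coprod_\sigma\ C_{\pi\rho}^\sigma\times PD(\sigma),$$
and computes the inverse bijection.
\end{enumerate}
\end{thm}

Insertion algorithms for pipe dreams were known for Monk's rule \cite{BB}, for Pieri's rule \cite{KK}, and for Schur polynomials under a descent condition \cite{Kogan}. Positive rules are known in further special cases, e.g.\ \cite{Yu}. For arbitrary permutations the closest result is due to Hodges and Yin \cite{HY}, who use a random seed to show that $c_{\pi\rho}^\sigma$ is in $\#\mathrm P/\mathrm{poly}$. Their witnesses are small cubes around the points of a Schubert intersection. Theorem \ref{thm:main} supplies the bijection, and as a result has pairs of pipe dreams as witnesses.

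Theorem \ref{thm:main} can also be put in terms of words. Let each letter $i$ of a reduced word carry a label from $\{1,\ldots,i\}$. The explicit bijection of \cite{BHY} matches the labeled words of $\pi$ with $S_{\ell(\pi)}\times PD(\pi)$. Conjugating by it, we get a map from shuffles of labeled words for $\pi,\rho$ to labeled words for the various $\sigma$, again with fibers of size $c_{\pi\rho}^\sigma$.

The theorem falls short of a Littlewood-Richardson rule of the classical kind in two ways. We don't name a good seed, so we don't prove membership in $\#\mathrm P$. And our map need not preserve monomial weights, so it doesn't restrict to unlabeled shuffles. Its input and output are exact and combinatorial, but what happens between them is numerical.

The construction is as follows. Both sides of (\ref{eq:count}) count the points in a linear section of a product of two matrix Schubert varieties. For one position of the linear space the points are visibly indexed by the left side, and for another by the right side (\S\ref{sec:ends}). We move from one position to the other and follow a single point. The view of jeu de taquin as monodromy is Purbhoo's \cite{Purbhoo}, and moving linear sections and Gr\"obner homotopies are standard in numerical algebraic geometry \cite{SW,HSS}. What is new is the running time (\S\S\ref{sec:walk}--\ref{sec:mono}), achieved in the presence of exponentially many branch points and exponentially large condition numbers.

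\subsection{Sizes}

We take $n$ large, as small cases can be tabulated. Implied constants never depend on $n,\pi,\rho$. A number or vector is \defn{bounded} if its norm is at most $2^{n^{O(1)}}$, and \defn{moderate} if its norm is also at least $2^{-n^{O(1)}}$. A product of $n^{O(1)}$ moderate numbers is moderate. A polynomial map is \defn{small} if its degree and its numbers of variables and components are $n^{O(1)}$, and its coefficients are bounded.

A \defn{random vector} is one with bounded support and bounded density. A statement holds \defn{almost always} if, for each $k$, its implied constants can be chosen so that it fails with probability below $2^{-n^k}$. This survives a union over boundedly many cases. For random vectors it can be checked using Lebesgue measure on a bounded ball.

We use the inverse function theorem in its usual quantitative form. Consider a bounded holomorphic map to $\CC^m$ from a ball of moderate radius in $\CC^m$, where $m=n^{O(1)}$, whose Jacobian determinant at the center has absolute value $\vartheta$. Up to moderate factors, it is injective within distance $\vartheta$ of the center, and has an inverse with Lipschitz constant $1/\vartheta$ on a ball of radius $\vartheta^2$. Newton's method computes this inverse. An algorithm \defn{knows} a root with moderate Jacobian if it holds an approximation from which Newton's method converges quadratically. It can then get any polynomial number of digits.

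\section{Following a root along a random walk}\label{sec:walk}

\subsection{The radius of continuation}

Let $F(z,t)\colon\CC^m\times\CC\to\CC^m$ be a small map that can be evaluated in time polynomial in $n$ and the number of digits. By interpolation, the same is true of its derivatives and of its compositions with polynomial curves. Fix bounded $B,T\geq10$. Let $\theta$ be $\det(\partial F/\partial z)$, scaled by a moderate constant so that $|\theta|\le1$ on
$$\Omega:=\{(z,t)\colon F=0,\ \theta\neq0,\ \|z\|<B,\ |t|<T\}.$$
The projection $t\colon\Omega\to\CC$ is a local isomorphism. Define the \defn{radius} $r(x)$ of $x\in\Omega$ as that of the largest disc about $t(x)$ over which $t$ has a holomorphic section through $x$. Call $x$ \defn{inner} if $\|z\|\le B/2$ and $|t|\le T-1$. By the inverse function theorem there is a moderate $c\le2^{-n}$ such that
\begin{equation}\label{eq:radius}
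r(x)\geq c\,|\theta(x)|^2\qquad\text{for inner }x.
\end{equation}

\begin{prop}\label{prop:mean}
Put $h:=\log(2T/r)$. Let $x\in\Omega$ and $s<r(x)$, and let $x'$ be the value of the section through $x$ at a uniformly random point of the circle $|t-t(x)|=s$. Then
$$\EE\,\log|\theta(x')|=\log|\theta(x)|,\qquad\qquad \EE\,h(x')^2\geq h(x)^2+\frac{s^2}{2r(x)^2}.$$
\end{prop}

\begin{proof}
The first claim is the mean value property. For the second, pick a point $b$ on the boundary of the maximal disc across which the section doesn't extend as a section of $\Omega$. Then $r(x')\le|t(x')-b|\le2T$, since otherwise the section through $x'$ would extend it. With $\zeta:=(t(x')-t(x))/(b-t(x))$ this says
$$h(x')\ \geq\ h(x)+\mathrm{Re}\sum_{k\geq1}\zeta^k/k\ \geq\ 0 .$$
The middle expression has mean square $h(x)^2+\frac12\sum_k|\zeta|^{2k}/k^2$.
\end{proof}

That $h$ is subharmonic goes back to Hartogs, and subharmonic potentials were used in \cite{BiBr} to analyze the walk on spheres in Euclidean domains. What matters here is that (\ref{eq:radius}) bounds $h$ by a \emph{harmonic} function, so that $h$ has little room to grow.

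The \defn{walk} is the polygon with vertices $W_0,\ldots,W_N$ whose increments are independent centered complex Gaussians of mean square $1/N$. If a piece of a polygon lifts to $\Omega$, with vertices $x_0,\ldots,x_k$, define the \defn{cost} of the lift as
$$\sum_{j<k}\min\left(1,\frac1{N\,r(x_j)^2}\right).$$

\begin{prop}\label{prop:cost}
Let $\tau\le1/2$ be moderate, and let $N$ exceed a suitable bounded threshold. Start the walk at $t(x_0)$, where $x_0$ is inner and $|\theta(x_0)|\geq\tau$. With probability at least $0.999$, the walk lifts from $x_0$ until it ends or first reaches a vertex that is not inner, $|\theta|$ is moderate along this lift, and its cost is $n^{O(1)}$.
\end{prop}

\begin{proof}
Put $\tau_1:=\tau^{10000}$ and $r_0:=c\tau_1^2$, and take $N\geq r_0^{-3}$. Stop also at the first vertex where $|\theta|<\tau_1$. Before we stop, $r(x_j)\geq r_0$ by (\ref{eq:radius}).

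Replace by $0$ each increment longer than $r_0/2$. This changes the walk with probability at most $Ne^{-Nr_0^2/4}<10^{-4}$. The increments are still rotation invariant, have mean square at least $1/2N$, and stay within the disc where Proposition \ref{prop:mean} applies.

So $-\log|\theta(x_j)|$ is a nonnegative martingale, and it exceeds $\log(1/\tau_1)$ with probability at most $10^{-4}$. Along the edges, Harnack's inequality gives $|\theta|\geq\tau_1^3$. At the last vertex $r\geq r_0/2$, so summing the second part of Proposition \ref{prop:mean} gives
$$\EE\sum_j\frac1{4N\,r(x_j)^2}\ \le\ \log^2(4T/r_0)\ =\ n^{O(1)}.$$
Now apply Markov's inequality.
\end{proof}

\subsection{Jumps}\label{ssec:jumps}

We can't compute $r(x)$, but we can move about as far as if we could.

\begin{prop}\label{prop:jump}
Let $\tau$ be moderate. Knowing an inner point $x=(z_0,t_0)$ with $|\theta(x)|\geq\tau$, one can compute in polynomial time a number $R\geq r(x)/64$ and a polynomial curve $p(t)$ such that
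\begin{itemize}
\item $\|p(t)-z_0\|\le B/7$ on the disc $|t-t_0|\le R$, and
\item on any path in $\Omega\cap\{|\theta|\geq\tau\}$ that starts at $x$ and lies over that disc, $p(t)$ is within any prescribed moderate distance of $z$.
\end{itemize}
\end{prop}

\begin{proof}
Let $z_0+\sum_ka_k(t-t_0)^k$ be the Taylor series of the section through $x$, and $p$ its truncation at degree $K=n^{O(1)}$. The $a_k$ are found in turn, by solving linear systems with matrix $\partial F/\partial z$ at $x$. By Cauchy's estimates for the local inverse of $(F,t)$, errors in the data are magnified by at most $2^{Kn^{O(1)}}$. So polynomially many digits suffice.

Choose $R$ so that $2R\le T$ and $\|a_k\|(2R)^k\le B/8$ for $1\le k\le K$, and within a factor $4$ of the largest such number. Since $\|a_k\|\le B/r(x)^k$, we get $R\geq r(x)/64$. The first claim follows by summing a geometric series.

On the disc of radius $2R$ we have $\|p\|\le KB$, hence $\|F(p(t),t)\|\le(2K)^{n^{O(1)}}$ with an exponent independent of $K$. This function vanishes to order $K+1$ at $t_0$, so Schwarz's lemma gains a factor $2^{-K}$ on the disc of radius $R$. Taking $K$ large puts it below any moderate number $\epsilon$.

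At each point $(z,t)$ of the path, the inverse function theorem gives a moderate $\epsilon_0$, independent of $K$, such that $\|p(t)-z\|\le\epsilon_0$ implies $\|p(t)-z\|\le\epsilon/\epsilon_0$. Take $\epsilon<\epsilon_0^2$. Since $p(t)-z$ starts at $0$ and is continuous, the second bound holds throughout.
\end{proof}

So after one \defn{jump} we know the end of any such path, without having looked at its middle. This lets us follow polygons with exponentially many edges.

Take $N=2^\lambda$ bounded, and place the vertices at the times $j/N$. A polygon is specified by its two ends and by numbers $\gamma_I$, one for each dyadic interval $I\subseteq[0,1]$ longer than $1/N$: its position at the midpoint of $I$ is the average of its positions at the ends of $I$, plus $\frac12\sqrt{|I|}\,\gamma_I$. Independent standard complex Gaussians $\gamma_I$ give the walk conditioned on its ends (L\'evy's construction).

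Call the polygon \defn{$\kappa$-regular}, for $\kappa\geq1$, if $|W_N-W_0|$ and all the $|\gamma_I|$ are at most $\kappa$. By induction the chord over $I$ then has length at most $3\kappa\sqrt{|I|}$, and by a geometric series the polygon stays within $2\kappa\sqrt{|I|}$ of that chord. So during $I$ it stays within $5\kappa\sqrt{|I|}$ of where it began.

To \defn{cross} $I$, knowing the lift at its left end, compute $R$ and do the following.
\begin{enumerate}
\item If $R\geq5\kappa\sqrt{|I|}$, jump to the right end.
\item Otherwise, if $|I|>1/N$, read $\gamma_I$ and cross the two halves in turn.
\item Otherwise $I$ is a single edge. Move along it by jumps, recomputing $R$ after each.
\end{enumerate}
Call $I$ \defn{slow} if $r<320\kappa\sqrt{|I|}$ at its left end. Only slow intervals get past (1).

Every vertex of a slow interval has $r\le325\kappa\sqrt{|I|}$. Indeed, a larger disc about that vertex would contain the whole piece of polygon, and would contradict slowness. So a slow interval contributes at least $(325\kappa)^{-2}$ to the cost. Since there are $\lambda+1$ lengths of interval,
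\begin{equation}\label{eq:slow}
\#\{\text{slow intervals}\}\ \le\ (\lambda+1)(325\kappa)^2\cdot\text{cost}.
\end{equation}

\subsection{Interlude (not needed for Theorem \ref{thm:main}): B\'ezout's theorem}

If one root is all we want, we already have enough.

\begin{thm}\label{thm:bezout}
Let $f_1,\ldots,f_m$ be forms of positive degree in $m+1$ variables. Suppose that $m$ and the degrees are at most $n$, that the coefficients are at most $2^n$ in absolute value, and that the $f_i$ can be evaluated in time polynomial in $n$ and the number of digits. Then a randomized algorithm finds $w\neq0$ with
$$|f_i(w)|\le\epsilon\,\|w\|^{\deg f_i}\qquad\text{for all }i,$$
in expected time polynomial in $n$ and $\log(1/\epsilon)$. No genericity is assumed.
\end{thm}

\begin{proof}
Enlarge $n$ so that $\epsilon\geq2^{-n}$. Put $g(z):=f(1,z)+\eta z$. Among $m+1$ equally spaced values $\eta\in[0,\epsilon/4]$, one makes $\det dg(0)$ moderate. Take
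$$F(z,t):=g(z)-(1-t)^Ag(0),\qquad T:=10,\qquad x_0:=(0,0),$$
where $A=n^{O(1)}$ satisfies $2^{-A}\|g(0)\|\le\epsilon/4$, and $B$ satisfies $11^A\|g(0)\|\le\epsilon B/20$. If $(z,t)\in\Omega$ has $|1-t|\le1/2$ or $\|z\|\geq B/5$, then $w=(1,z)$ satisfies $|f_i(w)|\le\frac\epsilon2\|w\|$, and any good approximation to it will do.

Draw $W_N$ and cross $[0,1]$, drawing each $\gamma_I$ when it is needed, with $\kappa=\lambda$. Halt early if the computed $\|z\|$ exceeds $B/4$. The walk ends within $1/4$ of $1$ with probability at least $e^{-25/16}/16>0.013$. So with probability at least $0.01$ it does that, stays in $|t|\le8$, is $\kappa$-regular, and satisfies Proposition \ref{prop:cost}. Rounding the Gaussians to polynomially many digits moves this lift negligibly.

In that event every jump is valid. A jump can't pass over a point with $\|z\|\geq2B/5$, because by Proposition \ref{prop:jump} we would have halted before making it. No single edge is slow, as $N$ is large. At most $\lambda+1$ intervals straddle the end of the lift, and (\ref{eq:slow}) bounds the other slow ones. So we succeed in polynomial time. Abandon a run that exceeds this time, test each answer, and repeat.
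\end{proof}

Suppose that the zeros of $f$ are simple, with condition numbers at most $\mu$. Once $\epsilon$ is a small moderate multiple of $\mu^{-2}$, the output is near a true zero. Indeed it is an exact zero of a nearby system, all of whose zeros, by B\'ezout's count, are perturbations of zeros of $f$. So a zero is found in time polynomial in $\log\mu$.

The solutions \cite{BP,BC,Lairez} of Smale's 17th problem bound the average time over random systems, and the bound for an individual system in \cite{BC} is polynomial in $\mu$. Paths whose length is logarithmic in $\mu$ were known to exist \cite{BS}, but their construction uses the zero being sought.

\section{Following all the roots along one path}\label{sec:mono}

For a bijection, exponentially many roots must share a single path, and none of them may be unlucky. Proposition \ref{prop:cost} is not enough for that, but under a local hypothesis an unlucky root gets another try.

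Take $T=2^n$. Let $\Gamma$ be a union of one-dimensional components of $\{F=0\}$, finite of bounded degree over the $t$-line, with $\|z\|\le B/2$ over $|t|\le T$. Put $\Sigma:=t(\Gamma\cap\{\theta=0\})$, so that $\Gamma$ is a covering away from $\Sigma$. Call $\Gamma$ \defn{tame} if the following hold for some $L$ with $n\le L\le n^{O(1)}$, where $\delta:=2^{-L}$.
\begin{itemize}
\item[(a)] $\Sigma$ has at most $2^L$ points, none within $\delta$ of $0$ or $1$.
\item[(b)] For each $x\in\Gamma\cap\Omega$ with $|t(x)|\le T/2$ there is $S\subseteq\Sigma$, with $\#S\le L$, such that
$$|\theta|\geq\min(\delta,\dist(t,S))^L$$
on every path in $\Gamma\cap\Omega$ that starts at $x$ and lies over $|t-t(x)|<\delta$.
\end{itemize}
So each sheet sees only polynomially many points of $\Sigma$ nearby. By (\ref{eq:radius}), a section continues as long as $\theta$ stays away from $0$. Hence on those paths in (b) that lie over $|t-t(x)|\le\delta/2$,
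\begin{equation}\label{eq:local}
r\geq\min(\delta/2,\dist(t,S)).
\end{equation}

\begin{thm}\label{thm:mono}
Let $\Gamma$ be tame. A random seed of $n^{O(1)}$ bits almost always determines a path from $0$ to $1$ in $\CC\setminus\Sigma$ whose monodromy is computed in polynomial time, in both directions and at every point of the fiber.
\end{thm}

\begin{proof}
{\em The cost has an exponential tail.} Fix a bounded $N=2^\lambda\geq\delta^{-3}$ large enough for Proposition \ref{prop:cost} with $\tau=\delta^{2L}$. The walk misses $\Sigma$ almost surely. Lift it, and count its cost only until it leaves $|t|\le T/4$. We claim that from \emph{any} vertex $x$, the remaining cost is at most some $C=n^{O(1)}$ with probability at least $1/2$.

Take $S$ for $x$ as in (b), and consider the next $\lceil N\delta^2/100\rceil$ steps, prolonging the walk if necessary. By Kolmogorov's inequality they stay within $\delta/2$ of $t(x)$ with probability at least $0.95$. If they do, (\ref{eq:local}) bounds the cost of a step taken from the position $W$ by
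$$\frac4{N\delta^2}+\sum_{b\in S}\min\left(1,\frac1{N|W-b|^2}\right).$$
After $i\geq1$ steps $W$ has density at most $N/\pi i$, so each term in the sum has mean at most $(1+\log N)/i+1/N$. These bounds therefore total $O(L\lambda^2)$ in expectation, and so with probability at least $0.9$.

The last of these steps lands within $\delta^2$ of $S$ with probability at most $100L\delta^2$. If it doesn't, then $|\theta|\geq\delta^{2L}$ there, and Proposition \ref{prop:cost} takes over. This proves the claim. Each step costs at most $1$, so by the Markov property the total cost exceeds $k(C+1)$ with probability at most $2^{-k}$.

{\em Fixing the ends.} Start at $0$ and condition on $W_N=1$. This multiplies the density of $(W_1,\ldots,W_{N-1})$ by at most $eN$, which is bounded. Almost always the polygon is $\kappa$-regular with $\kappa=n^{O(1)}$, so stays in $|t|<T/4$. Hence almost always every lift has cost $n^{O(1)}$. The same holds for the reversed polygon.

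Almost always, too, the polygon keeps a moderate distance from $\Sigma$. For there are boundedly many edges and boundedly many points to avoid, the free ends of each edge have bounded joint density, and the two fixed ends are covered by (a).

{\em Shortening the seed.} First replace each $\gamma_I$ by a rational approximation computed from a string of $q=n^{O(1)}$ random bits, truncated so that $|\gamma_I|\le\kappa$ always. Almost always this moves the polygon by much less than its distance from $\Sigma$. It then changes the radii along each lift by at most a factor $2$, so the conclusions above persist. By (\ref{eq:slow}), almost always each lift has at most $k=n^{O(1)}$ slow intervals.

Now fix a starting point in the fiber, and explore the dyadic tree from left to right, subdividing exactly the slow intervals. The lift across an interval that isn't slow is determined by the two ends, by regularity. So whether this exploration meets more than $k$ slow intervals is decided by reading at most $k$ of the strings, adaptively. Likewise the position of a given edge depends on only $\lambda$ strings.

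The probabilities of these events are therefore unchanged if the strings are merely $(k+\lambda)$-wise independent, and we can take a union bound over starting points, directions and edges. Take the strings to be the values of a random polynomial of degree less than $k+\lambda$ over $\mathbb F_{2^q}$, with $q\geq\lambda$. Its coefficients are the seed.

{\em The running time.} Cross $[0,1]$ as in \S\ref{ssec:jumps}. By (b), $|\theta|$ is moderate on every lift, so all jumps are valid. Polynomially many intervals are visited. An edge is shorter than $\delta/2$, so by (\ref{eq:local}) each jump along it covers at least $\frac1{64}\min(\delta/2,\dist(t,S))$. Since $\#S\le L$ and the edge keeps a moderate distance from $S$, it takes $n^{O(1)}$ jumps.
\end{proof}

\section{Linear sections of matrix Schubert varieties}

\subsection{Equations and charts}\label{ssec:charts}

The \defn{matrix Schubert variety} $X_\pi$ consists of the matrices whose northwest submatrices have ranks at most those of the permutation matrix $\dot\pi$, which has $1$s at $(i,\pi(i))$. It is defined by minors, and is stable under lower triangular row operations. We use the following from \cite{Fulton} and \cite[Theorems A and B]{KM}.
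\begin{itemize}
\item $X_\pi$ is irreducible, of codimension $\ell(\pi)$ and degree $\#PD(\pi)$.
\item The pipe dreams of $\pi$ are the minimal sets of cells meeting the antidiagonal of every defining minor.
\end{itemize}

Fix $\pi,\rho\in S_n$, with $\ell:=\ell(\pi)+\ell(\rho)>0$. We work in the space of $n\times2n$ matrices, and put
$$X:=X_\pi\times X_\rho\quad\text{(side by side)},\qquad d:=\dim X=2n^2-\ell.$$
The monomials of $\Schub_\pi\Schub_\rho$ divide $\prod_{i\le n}x_i^{2n-i}$. So each $\sigma$ occurring in (\ref{eq:count}) lies in $S_{2n}$ and has no descent after $n$. Its rank conditions and pipe dreams involve only the first $n$ rows, and we regard $X_\sigma$ as another $d$-dimensional subvariety of the same space.

For each cell $(i,j)$ of the Rothe diagram of $\pi$, take the minor using row $i$, column $j$, and the rows and columns of the $1$s of $\dot\pi$ northwest of $(i,j)$. It vanishes on $X_\pi$, and its differential at $\dot\pi$ is $\pm dx_{ij}$. Doing the same for $\rho$, we get a small, efficiently computable map $f=(f_1,\ldots,f_\ell)$ that vanishes on $X$ and is a submersion at its general point.

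Let $E_i(s)$ denote the identity matrix with either of the blocks
$$\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad\begin{pmatrix}s&1\\1&0\end{pmatrix}$$
in positions $i,i+1$. For $|s|\le1$ these represent all the cosets of the lower triangular group in its $i$th minimal parabolic. If $\sigma(i)<\sigma(i+1)$, with $i<n$, and $\sigma'$ has these two values exchanged, then $X_\sigma$ is swept out from $X_{\sigma'}$ by that parabolic. So it is the union of the $E_i(s)^{-1}X_{\sigma'}$ with $|s|\le1$. Once $\sigma(1)>\cdots>\sigma(n)$, the variety is a coordinate subspace.

Hence each of $X$ and the $X_\sigma$ has boundedly many \defn{charts}. These are dominant small maps $\phi$ from $\CC^d$, with integer coefficients, such that every bounded point of the variety is $\phi(p)$ for some chart $\phi$ and some bounded $p$.

\subsection{Thin sets}

\begin{prop}\label{prop:thin}
Fix a bounded ball in $\CC^a$, a small polynomial $H$ having some moderate coefficient, and a small map $\psi$ on $\CC^a$.
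\begin{enumerate}
\item At a random vector, $H$ is almost always moderate.
\item Let $\psi$ have target $\CC^a$, and let $y$ be random. Almost always $H$ is moderate at every point of $\psi^{-1}(y)$ in the ball.
\item Let $\psi$ have target $\CC^{a-1}$, and let $y$ be random. Almost always every point of $\psi^{-1}(y)$ in the ball is $\varphi(0)$ for a bounded holomorphic map $\varphi\colon\{|s|<1\}\to\psi^{-1}(y)$, such that $\varphi'$ is everywhere moderate and $H\circ\varphi$ is moderate somewhere in $|s|\le1/4$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Remez-type inequality of \cite{CW}, the part of a bounded ball where $|H|<\tau$ has volume at most a bounded multiple of $\tau^{1/n^{O(1)}}$. This is (1). Since $\psi$ has bounded derivative, (2) follows.

For (3) we first show that $d\psi$ has a moderate maximal minor at every point of the fiber in the ball, following Yomdin \cite{Yomdin}. Let $V$ be the part of the closed ball where $\det(d\psi\,d\psi^*)\le\tau$. Let $V'$ consist of the lexicographically least point of each fiber of $\psi|_V$. It has real dimension at most $2a-2$, and is defined with one block of quantifiers by $n^{O(1)}$ polynomials of degree $n^{O(1)}$ in $n^{O(1)}$ variables.

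By quantifier elimination and the bound on connected components \cite[Theorem 14.16 and Chapter 7]{BPR}, a general real $2$-plane meets $V'$ in boundedly many points. So $V'$ has bounded $(2a-2)$-volume, by Crofton's formula. The real Jacobian of $\psi$ on $V'$ is at most $\tau$. Hence $\psi(V)=\psi(V')$ has volume at most a bounded multiple of $\tau$, and almost always misses $y$.

The inverse function theorem now gives $\varphi$, as a graph over a coordinate disc of moderate radius. The image of $|s|\le1/4$ has moderate area. On the other hand, by the coarea formula, the integral over $y$ of the area of $\psi^{-1}(y)\cap\{|H|<\tau'\}$ in a bounded ball is at most a bounded multiple of the volume of $\{|H|<\tau'\}$ there. For a small enough moderate $\tau'$, this set is almost always too small to contain any of those images.
\end{proof}

\subsection{Random pencils are tame}

\begin{prop}\label{prop:tame}
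Let $(v,w,v_1,\ldots,v_\ell)$ be a random vector of matrices, and put
$$x(z,t):=v+tw+\textstyle\sum_iz_iv_i,\qquad F(z,t):=f(x(z,t)).$$
Almost always, $X\cap\Span(v_1,\ldots,v_\ell)=0$ and $\Gamma:=\{(z,t)\colon x(z,t)\in X\}$ is tame.
\end{prop}

\begin{proof}
{\em Finiteness.} We claim that almost always there is a moderate $\epsilon$ with
$$\big\|x-\textstyle\sum_iz_iv_i\big\|\geq\epsilon\max_i|z_i|\qquad\text{for all }x\in X,\ z\in\CC^\ell.$$
As $X$ is a cone, we may assume that the largest coordinate is $z_k=1$. Failure then puts $v_k$ within $\epsilon$ of a point $\phi(p)-\sum_{i\neq k}z_iv_i$, with $p$ and $z$ bounded. These points have $d+\ell-1=2n^2-1$ complex parameters, so their $\epsilon$-neighborhood has volume at most a bounded multiple of $\epsilon^2$. This proves the claim.

The first assertion follows. So does the finiteness of $\Gamma$ over the $t$-line, with degree at most $\deg X$ and with $z$ bounded for $|t|\le T$; we choose $B$ accordingly. Each component of $\Gamma$ has dimension at least $1$, so is a curve mapping onto the line.

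{\em A good disc through each point.} For a chart $\phi$ of $X$, put
$$H(p):=\det\big(\partial_{v_i}f_k\big)(\phi(p))\ \cdot\ \det\big[\,d\phi_p\mid v_1,\ldots,v_\ell\,\big].$$
The first factor is $\theta$, up to its scaling. As a polynomial in $p$ and the $v_i$ together, $H$ is nonzero and has integer coefficients. By Proposition \ref{prop:thin}(1), it almost always has a moderate coefficient as a polynomial in $p$. For the same reason $w,v_1,\ldots,v_\ell$ have a moderate maximal minor.

Fix such $w$ and $v_i$, and let $A$ be the orthogonal projection to $\CC^{d-1}$ that kills them. Apply Proposition \ref{prop:thin}(3) with $\psi=A\phi$ and $y=Av$. Writing $\phi(\varphi(s))=x(z(s),t(s))$, we get a bounded holomorphic disc in $\Gamma$ centered at any given point with $|t|\le T$. Somewhere in $|s|\le1/4$, both factors of $H$ are moderate on it. There $\theta$ is moderate, and so is $t'(s)$, because
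$$d\phi\,\varphi'-\textstyle\sum_iz_i'v_i=t'w .$$

{\em Condition (a).} These discs show that $\theta$ vanishes identically on no component of $\Gamma$. So $\#\Sigma\le\deg X\cdot\deg\theta$, which is bounded. Translating $v$ along $w$ translates $\Sigma$. By Fubini's theorem, $\Sigma$ is almost always at a moderate distance (at least) from $0$ and $1$.

{\em Condition (b).} Let $g$ be holomorphic and bounded on the unit disc, and moderate somewhere in $|s|\le1/3$. By Jensen's formula it has $n^{O(1)}$ zeros $s_i$ in $|s|\le3/4$. Dividing by their Blaschke factors and applying Harnack's inequality, we get
$$|g(s)|\geq2^{-n^{O(1)}}\textstyle\prod_i|s-s_i|\qquad\text{for }|s|\le1/2.$$

Apply this first to $t(s)-t(0)$. It gives a circle $|s|=s_*\le1/2$ on which that function exceeds some moderate $\delta$. So the part of $|s|<s_*$ lying over $|t-t(0)|<\delta$ is a finite branched cover of that disc, and paths lift to it from $s=0$. Lifts to $\Gamma$ are unique as long as $\theta\neq0$. Hence every path as in (b) is the image of a path in $|s|<s_*$.

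Now apply the estimate to $\theta$, and let $S$ consist of the values of $t$ at its zeros $s_i$. Since $t'$ is bounded on $|s|\le3/4$, each $|s-s_i|$ is at least a moderate multiple of $\dist(t(s),S)$. This gives (b) for a large enough $L$.
\end{proof}

\section{The two ends of the path}\label{sec:ends}

\subsection{Points indexed by pipe dreams}

Number the cells $(i,j)$ of the matrix by $q=1,\ldots,2n^2$. For $0\le k\le\ell$, let $e_k$ be the matrix with entries $\varepsilon^{ij}q^k$. Identify $z\in\CC^{\ell+1}$ with the polynomial $Z(q)=\sum_kz_kq^k$, so that $\sum_kz_ke_k$ has entries $\varepsilon^{ij}Z(q)$. For a set $P$ of $\ell$ cells, put
$$Z_P(q):=\prod_{p\in P}(1-q/p).$$
The nonzero values of $Z_P$ at cells are moderate, so $P$ can be read off from a moderately good approximation to $Z_P$. By a pipe dream of $X$ we mean a pair of pipe dreams for $\pi,\rho$, set side by side.

\begin{prop}\label{prop:start}
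Let $Y$ be $X$ or one of the $X_\sigma$. Take $\varepsilon$ small enough but moderate, and draw each $u_k$ uniformly from a small enough moderate cube about $e_k$. Almost surely, the points $\sum_kz_ku_k$ of $\PP Y$ correspond bijectively to the pipe dreams $P$ of $Y$. The point of $P$, normalized by $z_0=1$, is within any prescribed moderate distance of $Z_P$. It can be computed from $P$ in polynomial time.
\end{prop}

\begin{proof}
In each minor the antidiagonal term has the least power of $\varepsilon$, by the rearrangement inequality. Divide by that power. A defining minor of $\sum_kz_ku_k$ then becomes $\pm\prod_{q\in D}Z(q)$, where $D$ is its antidiagonal, plus a polynomial whose coefficients are below any moderate number we like.

So at a point of $Y$ with $\|z\|=1$, every such $D$ contains a cell where $Z$ is tiny. By Lagrange interpolation there are at most $\ell$ such cells. They meet every antidiagonal, so they form a pipe dream $P$, and $Z$ is near a multiple of $Z_P$.

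Conversely, fix $P$. By minimality, each $p\in P$ lies on a defining antidiagonal that avoids the rest of $P$. One is found by computing, in each northwest rectangle, a longest antidiagonal chain of cells avoiding $P\setminus\{p\}$. The $\ell$ resulting products vanish at $Z_P$. Their Jacobian in $z_1,\ldots,z_\ell$ there is a product of nonzero values of $Z_P$ with a Vandermonde determinant, so is moderate.

Hence the corresponding $\ell$ minors have exactly one common zero near $Z_P$, and Newton's method finds it. So each $P$ accounts for at most one point. A general linear section has $\deg Y$ points, so each accounts for exactly one.
\end{proof}

\subsection{Points indexed by Schubert intersections}

Draw $u_0',\ldots,u_\ell'$ as in Proposition \ref{prop:start}, and a $2n\times2n$ matrix $G$ uniformly from the unit cube. Let $\nu$ range over the $n\times 2n$ matrices supported on the Rothe diagram of $\sigma$, and write $\dot\sigma$ for the first $n$ rows of its permutation matrix. Put
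$$\mathcal C^\sigma:=\{\nu\colon(\dot\sigma+\nu)G\in X\}.$$
The flags spanned by the rows of the $\dot\sigma+\nu$ form the Schubert cell dual to $\Schub_\sigma$. The two halves of $G$ impose general Schubert conditions of classes $\Schub_\pi$ and $\Schub_\rho$. So $\#\mathcal C^\sigma=c_{\pi\rho}^\sigma$ almost surely, by Kleiman's transversality theorem.

\begin{prop}\label{prop:end}
Take $\eta$ small enough but moderate, and put
$$u_k'':=u_k'\ \mathrm{diag}(\eta,\eta^2,\ldots,\eta^{2n})\ G .$$
Almost always, the points of $\PP X$ in the span of the $u_k''$ are in bijection with $\coprod_\sigma\mathcal C^\sigma\times PD(\sigma)$, by a map computable in polynomial time in both directions.
\end{prop}

\begin{proof}
Fix $\sigma$ with $c_{\pi\rho}^\sigma>0$. The \defn{pivots} of a matrix $M$ are its minors in rows $1,\ldots,i$ and columns $\sigma(1),\ldots,\sigma(i)$. When they are nonzero, Gaussian elimination writes uniquely
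$$M=b\,(\dot\sigma+\nu+\mu).$$
Here $b$ is lower triangular, and $\nu,\mu$ are supported on the cells $(i,j)$ with $j\notin\{\sigma(1),\ldots,\sigma(i)\}$ that have $j<\sigma(i)$, $j>\sigma(i)$ respectively. Their entries are minors divided by pivots. In this open set $X_\sigma$ is $\{\nu=0\}$.

{\em The points of $\mathcal C^\sigma$ are well conditioned} (compare \cite{HY}). By the Bott-Samelson construction, each flag in the cell is spanned by the top rows of one of $2^\ell$ products $E(s)=E_{i_1}(s_1)\cdots E_{i_\ell}(s_\ell)$ of size $2n$, with all $|s_k|\le1$. So each element of $\mathcal C^\sigma$ comes from a bounded solution of
$$E(s)^{-1}\binom{\phi(p)}{y}=G,$$
where $\phi$ is a chart of $X$ and $y$ is an arbitrary $n\times2n$ matrix. The left side is a small map between spaces of equal dimension.

Let $H(s,p,y)$ be the product of the pivots of the top $n$ rows of $E(s)$ with the Jacobian of $\nu\mapsto f((\dot\sigma+\nu)G)$, cleared of its denominators, which are products of pivots. This is a small polynomial with integer coefficients. It is nonzero, since the parameters dominate the irreducible variety of solutions $(\nu,G)$, which is generically \'etale over $G$, and since $f$ is a submersion at the general point of $X$. By Proposition \ref{prop:thin}(2), almost always each point of $\mathcal C^\sigma$ is bounded and has moderate Jacobian.

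{\em So are the points of $X_\sigma$.} Put $M(z):=u_0'+\sum_{k\geq1}z_ku_k'$, and let $z_P$ be the point that Proposition \ref{prop:start} attaches to $P\in PD(\sigma)$. For each chart $\phi$ of $X_\sigma$, apply Proposition \ref{prop:thin}(2) to the map
$$(p,z,u_1',\ldots,u_\ell')\ \mapsto\ \big(\phi(p)-\textstyle\sum_{k\geq1} z_ku_k',\ u_1',\ldots,u_\ell'\big).$$
It shows that almost always the pivots of $M(z_P)$ are moderate, as is the Jacobian of $z\mapsto\nu(M(z))$ at $z_P$. So on a moderate ball about $z_P$ we can use $\nu$ as coordinates, and $\mu$ is a bounded holomorphic function of them.

{\em Combining the two.} Scaling column $j$ by $\eta^j$ multiplies the $(i,j)$ entries of $\nu$ and $\mu$ by $\eta^{j-\sigma(i)}$. Call the results $\tilde\nu$ and $\tilde\mu$. As $X$ is stable under $b$, the point $u_0''+\sum_{k\geq1} z_ku_k''$ lies in $X$ exactly when
$$(\dot\sigma+\tilde\nu+\tilde\mu)\,G\in X.$$
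Let $\tilde\nu$ range over a bounded ball, chosen independently of $\eta$, that contains the unit neighborhood of $\mathcal C^\sigma$. On it $z-z_P$ and $\tilde\mu$ are holomorphic functions of $\tilde\nu$, of size at most $\eta$ times a bounded number independent of $\eta$.

For small enough $\eta$, the inverse function theorem therefore continues each point of $\mathcal C^\sigma$ to a nearby root of $f((\dot\sigma+\tilde\nu+s\tilde\mu)G)$, as $s$ goes from $0$ to $1$. The roots stay distinct. They also stay on $X$, since $X$ is a component of $\{f=0\}$ and that set is smooth along the way.

We have found $c_{\pi\rho}^\sigma$ points near each $Z_P$. By (\ref{eq:count}) these number $\deg X$ in all, so there are no others.

Given one of the points, read off $P$ and hence $\sigma$, compute $\tilde\nu$, and refine it by Newton's method to an element of $\mathcal C^\sigma$. Given that element and $P$, compute $z_P$, and carry out the two inversions above by Newton's method.
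\end{proof}

\subsection{From one end to the other}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Draw the $u_k$, the $u_k'$ and $G$ independently, fix $\eta$, and list the matrices as
$$(v_0,\ldots,v_{2\ell+1}):=(u_0,\ldots,u_\ell,\ u_0'',\ldots,u_\ell'').$$
Almost always $\det G$ is moderate, and for each such $G$ this list is a random vector. Put $\Lambda_j:=\Span(v_j,\ldots,v_{j+\ell})$. For $0\le j\le\ell$, the pencil
$$(1-t)\,v_j+t\,v_{j+\ell+1}+\sum_{i=1}^\ell z_i\,v_{j+i}$$
almost always cuts out a tame curve, by Proposition \ref{prop:tame}. Its fibers over $0$ and $1$ are $\PP X\cap\PP\Lambda_j$ and $\PP X\cap\PP\Lambda_{j+1}$. Consecutive pencils normalize their common fiber differently, but the coordinates are bounded in both, so the rescaling is by a moderate factor.

Applying Theorem \ref{thm:mono} to each pencil, with Propositions \ref{prop:start} and \ref{prop:end} at the two ends, we get bijections
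$$PD(\pi)\times PD(\rho)\ \leftrightarrow\ \PP X\cap\PP\Lambda_0\ \leftrightarrow\cdots\leftrightarrow\ \PP X\cap\PP\Lambda_{\ell+1}\ \leftrightarrow\ \coprod_\sigma\mathcal C^\sigma\times PD(\sigma),$$
each computable in polynomial time in both directions. Forgetting the factor $\mathcal C^\sigma$ gives the rectification. To identify $\mathcal C^\sigma$ with $C_{\pi\rho}^\sigma$, pair an element with the left-justified pipe dream of $\sigma$ and run the bijections backwards.

The algorithm reads only polynomially many binary digits of the $u_k$, the $u_k'$ and $G$. The seed consists of those digits and of the seeds from Theorem \ref{thm:mono}, for each $\ell\le n(n-1)$. Everything we required holds almost always, and there are only $n!^2$ pairs $(\pi,\rho)$. So the constants can be chosen to make the total probability of failure less than $2^{-n}$.
\end{proof}

\begin{thebibliography}{99}

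\bibitem{BPR}
Saugata Basu, Richard Pollack, and Marie-Fran\c coise Roy.
\newblock {\em Algorithms in real algebraic geometry}, second edition.
\newblock Springer, 2006.

\bibitem{BP}
Carlos Beltr\'an and Luis Miguel Pardo.
\newblock Fast linear homotopy to find approximate zeros of polynomial systems.
\newblock {\em Found. Comput. Math.}, 11:95--129, 2011.

\bibitem{BS}
Carlos Beltr\'an and Michael Shub.
\newblock Complexity of {B}ezout's theorem {VII}: distance estimates in the condition metric.
\newblock {\em Found. Comput. Math.}, 9:179--195, 2009.

\bibitem{BB}
Nantel Bergeron and Sara Billey.
\newblock {RC}-graphs and {S}chubert polynomials.
\newblock {\em Experiment. Math.}, 2:257--269, 1993.

\bibitem{BHY}
Sara Billey, Alexander Holroyd, and Benjamin Young.
\newblock A bijective proof of {M}acdonald's reduced word formula.
\newblock {\em Alg. Comb.}, 2:217--248, 2019.

\bibitem{BiBr}
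Ilia Binder and Mark Braverman.
\newblock The rate of convergence of the walk on spheres algorithm.
\newblock {\em Geom. Funct. Anal.}, 22:558--587, 2012.

\bibitem{BC}
Peter B\"urgisser and Felipe Cucker.
\newblock On a problem posed by {S}teve {S}male.
\newblock {\em Ann. of Math.}, 174:1785--1836, 2011.

\bibitem{CW}
Anthony Carbery and James Wright.
\newblock Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$.
\newblock {\em Math. Res. Lett.}, 8:233--248, 2001.

\bibitem{Fulton}
William Fulton.
\newblock Flags, {S}chubert polynomials, degeneracy loci, and determinantal formulas.
\newblock {\em Duke Math. J.}, 65:381--420, 1992.

\bibitem{GGK}
Christian Gaetz, Rebecca Goldin, and Allen Knutson.
\newblock The commutant of divided difference operators, {K}lyachko's genus, and the comaj statistic, 2024.
\newblock arXiv:2408.02040.

\bibitem{HY}
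Reuven Hodges and Hanzhang Yin.
\newblock A {S}chubert sandwich: $\#\mathrm P$-hardness and conditional completeness, 2026.
\newblock arXiv:2612.11453.

\bibitem{HSS}
Birkett Huber, Frank Sottile, and Bernd Sturmfels.
\newblock Numerical {S}chubert calculus.
\newblock {\em J. Symbolic Comput.}, 26:767--788, 1998.

\bibitem{KM}
Allen Knutson and Ezra Miller.
\newblock Gr\"obner geometry of {S}chubert polynomials.
\newblock {\em Ann. of Math.}, 161:1245--1318, 2005.

\bibitem{Kogan}
Mikhail Kogan.
\newblock {RC}-graphs and a generalized {L}ittlewood-{R}ichardson rule.
\newblock {\em Int. Math. Res. Not.}, (15):765--782, 2001.

\bibitem{KK}
Mikhail Kogan and Abhinav Kumar.
\newblock A proof of {P}ieri's formula using the generalized {S}chensted insertion algorithm for rc-graphs.
\newblock {\em Proc. Amer. Math. Soc.}, 130:2525--2534, 2002.

\bibitem{Lairez}
Pierre Lairez.
\newblock A deterministic algorithm to compute approximate roots of polynomial systems in polynomial average time.
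\newblock {\em Found. Comput. Math.}, 17:1265--1292, 2017.

\bibitem{Nenashev}
Gleb Nenashev.
\newblock Differential operators on {S}chur and {S}chubert polynomials, 2020.
\newblock arXiv:2005.08329.

\bibitem{Purbhoo}
Kevin Purbhoo.
\newblock Jeu de taquin and a monodromy problem for {W}ronskians of polynomials.
\newblock {\em Adv. Math.}, 224:827--862, 2010.

\bibitem{SW}
Andrew Sommese and Charles Wampler.
\newblock {\em The numerical solution of systems of polynomials arising in engineering and science}.
\newblock World Scientific, 2005.

\bibitem{Yomdin}
Yosef Yomdin.
\newblock The geometry of critical and near-critical values of differentiable mappings.
\newblock {\em Math. Ann.}, 264:495--515, 1983.

\bibitem{Yu}
Tianyi Yu.
\newblock Two-row {S}chur times {S}chubert via parallel classes of positroid varieties, 2026.
\newblock arXiv:2611.07351.

\end{thebibliography}

\end{document}
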